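# Generalized symmetries of all orders, conservation laws and non-invariant solitary wave solutions of the (3+1)-dimensional generalized shallow water wave equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The (3+1)-dimensional generalized shallow water wave (GSWW) equation, a rescaled form of the Jimbo–Miwa equation, has often been studied through its Lie point symmetries. We carry out its symmetry analysis with no restriction on order. Every local generalized symmetry is shown to be equivalent to a point symmetry, and every formal recursion operator to be constant. All local conservation laws are determined. They consist of three families with arbitrary functions and one further law with a third-order multiplier. We also find the condition under which a substitution along a variable direction reduces the equation to the Korteweg–de Vries (KdV) equation. One of the resulting formulas superposes two arbitrary families of KdV solutions. It gives smooth multi-soliton and doubly periodic waves with arbitrarily modulated amplitudes. Among them are solitary waves that are invariant under no nonzero generalized symmetry and do not come from the Kadomtsev–Petviashvili (KP) hierarchy.

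## 1 Introduction

Nonlinear evolution equations of KdV type model long waves in shallow water, plasmas and other dispersive media. Symmetries serve two purposes in their study. Point symmetries give reductions and closed-form solutions, while higher symmetries and conservation laws are the usual signs of integrability. Finding the point symmetries is a finite computation. Finding all the higher ones is harder, because their order has no a priori bound.

This article concerns the GSWW equation
$$\Delta:=u_{xxxy}-3u_xu_{xy}-3u_yu_{xx}+u_{yt}-u_{xz}=0. \tag{1}$$
Up to a change of the sign of $u$ and a rescaling of $z$ and $t$, it is the second equation of the KP hierarchy, introduced by Jimbo and Miwa [1]. In the same variables the first equation of the hierarchy is
$$D_x\psi_0+3u_{yy}=0,\qquad \psi_0:=u_{xxx}-3u_x^2-2u_t. \tag{2}$$

Dorizzi et al. [2] computed the point symmetries of (1) and found that it fails the standard integrability tests unless (2) is imposed as well. Rubin and Winternitz [3] and Lou and Weng [4] studied symmetries of the pair (1), (2). Kumar and Kumar [5] recomputed the point symmetries of (1), selected a 12-dimensional subalgebra and listed 21 solutions. Halder et al. [6] gave further reductions. Cao [7] and Zhang et al. [8] obtained solutions containing arbitrary functions, and Tang et al. [9] obtained Grammian and Pfaffian solutions. Manafian et al. [10] computed conservation laws by a symbolic method. To our knowledge, it has remained open whether (1) has local symmetries or conservation laws beyond the orders reached by such computations.

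We settle both questions, and then construct solutions that no symmetry reduction can produce. The passage from a determining equation to an operator equation comes from the formal symmetry approach of Mikhailov, Shabat and Sokolov [11]. That approach has given complete classifications in 1+1 dimensions, for example in [12]. Our obstruction is similar in spirit to the nondegeneracy of dispersion laws of Zakharov and Schulman [13]. The superposition of two KdV waves was discovered by Clarkson and Mansfield [14] for the $z$-independent case of (1).

The article is arranged as follows. Section 2 finds all generalized symmetries (Theorem 1), and Section 3 finds all local conservation laws (Theorem 2). Section 4 treats reductions to the KdV equation and closed-form solutions (Theorems 3 and 4). The results are discussed in Section 5, and Section 6 concludes.

## 2 Generalized symmetry analysis and determining equations for the (3+1)-dimensional GSWW equation

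### 2.1 Determining equations

We use (1) and its differential consequences to eliminate $u_{xxxy}$ and its derivatives. The remaining derivatives $u_I$, together with $x,y,z,t$, are coordinates on the equation. Let $\mathcal F$ be the algebra of smooth functions of finitely many of these coordinates, defined on an open box. Let $\mathcal F_0$ consist of the functions of $x,y,z,t$ alone.

The *jet order* of $f\in\mathcal F$ is the highest order of a derivative $u_I$ on which $f$ depends. We write $\simeq$ for equality modulo terms of jet order at most 1. Subscripts $x,y,z,t$ denote total derivatives.

Put $P=D_x^3D_y+D_yD_t-D_xD_z$. The linearization of (1) and its adjoint are
$$\ell=P-3D_x\circ(u_xD_y+u_yD_x),\qquad \ell^*=P-3(u_xD_y+u_yD_x+2u_{xy})D_x .$$
Up to the usual equivalence [15], a generalized symmetry is a function $Q\in\mathcal F$ with $\ell Q=0$. A cosymmetry is a function $\psi\in\mathcal F$ with $\ell^*\psi=0$. Direct differentiation gives $\ell^*u_x=0$ and
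$$\ell^*(u_{xxx}-3u_x^2)=2\,\ell^*u_t=6(u_{xx}u_{yt}-u_{xy}u_{xt}).$$
Hence $\psi_0$ is a cosymmetry.

Let $\Psi$ be the ring of formal pseudo-differential operators $A=a_m+a_{m-1}+\cdots$. The component $a_j$ of degree $j$ is a finite sum of terms $fD_x^iD_y^kD_t^l$ with $f\in\mathcal F$, $i\in\mathbb Z$, $k,l\ge0$ and $i+k+l=j$. The *order* of $A$ is the degree of its highest nonzero component. We pass to symbols by writing $\xi,\eta,\tau$ for $D_x,D_y,D_t$, so that
$$A\circ B=\sum_I\frac1{I!}\,\partial^I_{\xi,\eta,\tau}A\;D^IB. \tag{3}$$
A symbol is said to lie in $\mathcal F_0$, or to have jet order at most $k$, if all its coefficients do. With
$$K=D_x^2D_y+D_x^{-1}D_yD_t-3(u_xD_y+u_yD_x)$$
we have
$$\ell=-D_x(D_z-K),\qquad \ell^*=-(D_z-K+6u_{xy})D_x. \tag{4}$$

For $f\in\mathcal F$ put $f'=\sum(\partial f/\partial u_I)D^I$. This operator belongs to the ring $\mathcal D$ of total differential operators, and $(D_if)'\equiv D_i\circ f'$ modulo $\mathcal D\ell$. Let $\hat f\in\Psi$ be the remainder of $f'$ on right division by $D_z-K$. It is obtained by repeatedly replacing $D_z\circ A$ with $D_z(A)+AK$, where $D_z(A)$ differentiates the coefficients of $A$. By (4), elements of $\mathcal D\ell$ have remainder zero.

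For example, $\widehat{u_z}=K$. The function $v=u_z-u_{xxy}+3u_xu_y$ satisfies $v_x=u_{yt}$ and $\hat v=D_x^{-1}D_yD_t$.

For $\epsilon\in\{0,1\}$ define
$$\Lambda_\epsilon A=D_z(A)+[A,K]+6\epsilon\,u_{xy}A .$$
Linearizing $\ell Q=0$ and $\ell^*\psi=0$ and taking remainders, we obtain
$$\Lambda_0\hat Q=-3(Q_xD_y+Q_yD_x), \tag{5}$$
$$\Lambda_1(D_x\hat\psi)=-6\psi_xD_xD_y-3\psi_{xy}D_x-3\psi_{xx}D_y. \tag{6}$$
In both cases $\Lambda_\epsilon A$ has order at most $1+\epsilon$, however high the order of $Q$ or $\psi$ may be.

### 2.2 Three lemmas

Put $T=2\xi\eta D_x+\xi^2D_y$, acting on the coefficients of symbols. For $g$ of jet order at most 2, let
$$\sigma(g)=\sum_{|I|=2}\frac{\partial g}{\partial u_I}\,p^I\Big|_{p_x=\xi,\;p_y=-2\eta},$$
where $p=(p_x,p_y,p_z,p_t)$ and $p_z,p_t$ remain free variables.

**Lemma 1.** *If $Tf$ lies in $\mathcal F_0$, so does $f$. If $Tf$ has jet order at most 2, then $\sigma(Tf)=0$.*

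*Proof.* Fix real values of $\xi,\eta,\tau$ with $\xi\eta\neq0$. Let $f\notin\mathcal F_0$ have jet order $k\ge 0$, and consider the nonzero polynomial $\sum_{|I|=k}(\partial f/\partial u_I)p^I$. None of its monomials is divisible by $p_x^3p_y$.

The corresponding polynomial of degree $k+1$ for $Tf$ is obtained by multiplying by $2\xi\eta p_x+\xi^2p_y$ and reducing modulo $p_x^3p_y$. These two polynomials are coprime, so $Tf$ has jet order exactly $k+1$. This proves the first claim. The second follows because the linear factor vanishes at $p_x=\xi$, $p_y=-2\eta$. ∎

**Lemma 2.** *Suppose that $\hat f$ has order at most 1 and that its components of degrees 1 and 0 lie in $\mathcal F_0$. Then*
$$f=Xu_x+Yu_y+Su_t+ev+\beta u+\gamma,\qquad X,Y,S,e,\beta,\gamma\in\mathcal F_0. \tag{7}$$

*Proof.* For any $f\in\mathcal F$, reduce $f'$ modulo $\mathcal D\ell$ to an operator $N$ with no monomial divisible by $D_xD_z$. Give $D_x,D_y$ weight 1 and $D_z,D_t$ weight 3. If $N\ne0$, let $\omega$ be its weight and $n(\xi,\eta,\zeta,\tau)$ its part of weight $\omega$, where $\zeta$ stands for $D_z$.

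The highest-weight part of $K$ is $\xi^2\eta+\eta\tau/\xi$. Hence the part of $\hat f$ of weight $\omega$ is
$$n(\xi,\eta,\xi^2\eta+\eta\tau/\xi,\tau).$$
This is nonzero. The claim is clear if $n$ is free of $\zeta$. Otherwise let $n_l(\eta,\tau)\zeta^l$ be the leading term of $n$ in $\zeta$; the coefficient of $\xi^{-l}$ after substitution is $n_l(\eta\tau)^l\neq0$. Moreover, every monomial produced by the substitution has degree at least $\omega/3$. We draw two conclusions.

First, if $\hat f=0$, then $N=0$ and $f'\in\mathcal D\ell$. Every nonzero element of $\mathcal D\ell$ contains a monomial divisible by $D_x^3D_y$, and $f'$ contains none. So $f'=0$ and $f\in\mathcal F_0$.

Second, if $\hat f$ has order at most 1, then $\omega\le3$. Thus $N=eD_z+SD_t+N_0$, with $N_0$ a differential operator in $D_x,D_y$. It follows that
$$\hat f=XD_x+YD_y+SD_t+eD_x^{-1}D_yD_t+\beta .$$
By hypothesis these coefficients lie in $\mathcal F_0$. Now apply the first conclusion to $f-Xu_x-Yu_y-Su_t-ev-\beta u$. ∎

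**Lemma 3.** *Let $A=a_m+a_{m-1}+\cdots$ have order at most $m$, and write $a=a_m$. Then $\Lambda_\epsilon A=r_{m+2}+r_{m+1}+r_m+\cdots$ with $r_{m+2}=-Ta$. If $r_{m+2}$ and $r_{m+1}$ lie in $\mathcal F_0$, the following hold.*

*(a) The components $a_m$ and $a_{m-1}$ lie in $\mathcal F_0$, and*
$$r_m\simeq-Ta_{m-2}-3(a_\xi D_x+a_\eta D_y+a_\tau D_t)(\eta u_x+\xi u_y)+6\epsilon u_{xy}a. \tag{8}$$

*(b) If $r_m=Tf+g$ with $g$ of jet order at most 2, then*
$$\sigma(g)=3\xi\eta\,(\xi a_\xi-2\eta a_\eta+p_ta_\tau-4\epsilon a).$$
*In particular, $\sigma(g)$ does not contain $p_z$.*

*(c) If $r_m=0$ and $a\ne0$, then $m=4\epsilon+3n$ for an integer $n\ge0$, and $a=c\,\xi^{4\epsilon}(\xi^2\eta)^n$ with $c\in\mathcal F_0$.*

*Proof.* The symbol of $K$ is $\xi^2\eta+k_1$, where $k_1=\eta\tau/\xi-3(\eta u_x+\xi u_y)$. Put $T_1=\eta D_x^2+2\xi D_xD_y$. Formula (3) gives $r_{m+2}=-Ta$, $\;r_{m+1}=-Ta_{m-1}-T_1a$, and
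$$\begin{aligned}r_m={}&-Ta_{m-2}-T_1a_{m-1}-D_x^2D_ya+D_za+6\epsilon u_{xy}a\\&+(a_\xi D_x+a_\eta D_y+a_\tau D_t)k_1-(k_{1,\xi}D_x+k_{1,\eta}D_y+k_{1,\tau}D_t)a .\end{aligned}$$
By Lemma 1, first $a$ and then $a_{m-1}$ lie in $\mathcal F_0$. This gives (a).

In case (b), formula (8) shows that $T(f+a_{m-2})$ has jet order at most 2. By Lemma 1, $\sigma(g)$ equals the value of $\sigma$ on the last two terms of (8). That value is the stated expression, since $\eta p_x+\xi p_y$ becomes $-\xi\eta$.

In case (c), part (b) gives $a_\tau=0$ and $\xi a_\xi-2\eta a_\eta=4\epsilon a$. A monomial $\xi^{m-n}\eta^n$ satisfies this equation only when $m-3n=4\epsilon$. ∎

### 2.3 Bounding the order

Put $E_0=K$ and
$$E_1=D_x\hat\psi_0=D_x^4-6u_xD_x^2-2D_xD_t-6u_{xx}D_x .$$

**Proposition 1.** *If $\Lambda_\epsilon A$ has order at most $1+\epsilon$, then $A=c(z,t)E_\epsilon+\tilde A$. Here $\tilde A$ has order at most $1+\epsilon$, and its components of degrees $1+\epsilon$ and $\epsilon$ lie in $\mathcal F_0$.*

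*Proof.* If $A$ has order at most $1+\epsilon$, take $c=0$ and apply Lemma 3(a) with $m=1+\epsilon$.

Suppose that $A$ has order $m>1+\epsilon$. By Lemma 3(c), $m=4\epsilon+3n\ge3+\epsilon$ and $a_m=c\,\xi^{4\epsilon}(\xi^2\eta)^n$ with $c\not\equiv0$. The equation $Ta_m=0$ gives $c=c(z,t)$. Set $E=K^n$ if $\epsilon=0$ and $E=E_1K^n$ if $\epsilon=1$. Then $\tilde A=A-cE$ has order at most $m-1$, and
$$\Lambda_\epsilon\tilde A=\Lambda_\epsilon A-(c_z-c_tD_x^{-1}D_y)E-c\,\Lambda_\epsilon E. \tag{9}$$

Consider the middle term on the right. It has order at most $m$, and its component of degree $m$ lies in $\mathcal F_0$. Its component of degree $m-1$ vanishes, and that of degree $m-2$ has jet order at most 1.

For the last term we use the rule $\Lambda_\epsilon(BC)=(\Lambda_\epsilon B)C+B\Lambda_0C$, the identity $\Lambda_0K=-3(u_{xz}D_y+u_{yz}D_x)$, and (6) for $\psi_0$. They show that $\Lambda_\epsilon E$ has order at most $m-2$, with component
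$$-3n\,\xi^{4\epsilon}(\xi^2\eta)^{n-1}(\eta u_{xz}+\xi u_{yz})-6\epsilon\,\xi\eta(\xi^2\eta)^nD_x\psi_0 \tag{10}$$
in that degree.

Hence Lemma 3 applies to $\tilde A$ with $m-1$ in place of $m$, and the component of (9) of degree $m-1$ is zero. Since $m-1\not\equiv4\epsilon \pmod 3$, part (c) gives $\tilde a_{m-1}=0$. The lemma then applies with $m-2$, so $\tilde a_{m-2}$ and $\tilde a_{m-3}$ lie in $\mathcal F_0$. If $m=3+\epsilon$, then $E=E_\epsilon$ and the proof is complete.

Otherwise $m\ge6+\epsilon$, and $\Lambda_\epsilon A$ does not contribute to (9) in degree $m-2$. We have $2\xi\eta D_x\psi_0=T\psi_0-\xi^2D_y\psi_0$, and by (1),
$$D_y\psi_0=u_{xz}-3u_{yt}-3u_xu_{xy}+3u_yu_{xx}. \tag{11}$$
By (10), the component of (9) of degree $m-2$ therefore has the form $Tf+g$ with
$$g\simeq 3nc\,\xi^{4\epsilon}(\xi^2\eta)^{n-1}(\eta u_{xz}+\xi u_{yz})-3\epsilon c\,\xi^2(\xi^2\eta)^nD_y\psi_0 .$$
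This $g$ has jet order at most 2. The coefficient of $p_z$ in $\sigma(g)$ is
$$-3(n+\epsilon)\,c\,\xi^{4\epsilon-1}(\xi^2\eta)^n. \tag{12}$$
It is nonzero, which contradicts Lemma 3(b). ∎

### 2.4 The infinitesimals

Let $\ell Q=0$. By (5), Proposition 1 and Lemma 2,
$$Q=Z(z,t)u_z+Xu_x+Yu_y+Su_t+ev+\beta u+\gamma .$$
The component of (5) of degree 3 reads
$$T(X\xi+Y\eta+S\tau+e\eta\tau/\xi)=Z_z\xi^2\eta-Z_t\xi\eta^2 .$$
In the component of degree 1, formula (8) shows that the coefficient of $u_{xx}\eta^2\tau\xi^{-2}$ is $3e$ on the left and zero on the right. Hence $e=0$, and the equation of degree 3 gives
$$X_y=S_x=S_y=0,\qquad Z_z=2X_x+Y_y,\qquad Z_t=-2Y_x .$$

We now substitute $Q$ into $\ell Q=0$. The coefficient of $u_{xxyy}$ gives $Y_x=0$, so $Z_t=X_{xx}=Y_{yy}=0$. The coefficients of $u_{xxx}$ and $u_{xxy}$ then give $\beta_y=\beta_x=0$. What remains is
$$\begin{aligned}0={}&(S_t-3X_x)u_{yt}+Y_tu_{yy}-S_zu_{xt}-3(\beta-X_x)(u_xu_y)_x\\&-(X_z+3\gamma_y)u_{xx}+(X_t-Y_z-3\gamma_x)u_{xy}\\&+(Y_{yt}+\beta_t-3\gamma_{xx})u_y-(X_{xz}+\beta_z+3\gamma_{xy})u_x+P\gamma .\end{aligned}$$

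Thus $Y_t=S_z=0$ and $\beta=X_x=S_t/3=(Z_z-Y_y)/2$. This common value is independent of $z$ and of $t$, so it is constant. The other coefficients give
$$3\gamma_y=-X_z,\qquad 3\gamma_x=X_t-Y_z,\qquad \gamma_{xy}=0,\qquad 2X_{zt}=Y_{zz}.$$
In particular $Y_{yz}=Z_{zz}=0$. Integrating these equations, we obtain the first main result.

**Theorem 1.** *The generalized symmetries of (1), of all orders, are exactly the functions $Q=Xu_x+Yu_y+Zu_z+Su_t+\alpha_1u+\gamma$ with*
$$\begin{aligned}X&=\alpha_1x+\tfrac12tF_1'(z)+F_2(t)+F_3(z),& Y&=(\alpha_3-2\alpha_1)y+F_1(z),\\ Z&=\alpha_3z+\alpha_4,& S&=3\alpha_1t+\alpha_2,\end{aligned}$$
$$\gamma=\tfrac16(2F_2'-F_1')x-\tfrac16(tF_1''+2F_3')y+F_4(z,t).$$
*Here the $\alpha_i$ are constants and the $F_i$ are arbitrary smooth functions. Every generalized symmetry is therefore equivalent to one of the point symmetries found in [2, 5].*

A *formal recursion operator* is an element $A\in\Psi$ that commutes with $D_z-K$, that is, $\Lambda_0A=0$.

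**Corollary 1.** *Every formal recursion operator of (1) is a constant.*

*Proof.* Let $A\neq0$. By Lemma 3(c), its leading symbol is $c(z,t)(\xi^2\eta)^n$ with $n\ge0$. Since $\Lambda_0A=0$, the argument leading to (12) applies for every $n\ge1$. Hence $n=0$.

Then $\tilde A=A-c$ has negative order and satisfies $\Lambda_0\tilde A=c_tD_x^{-1}D_y-c_z$. Lemma 3(c) gives $\tilde a_{-1}=\tilde a_{-2}=0$, so $\Lambda_0\tilde A$ has negative order and $c$ is constant. Thus $\Lambda_0\tilde A=0$, and Lemma 3(c) forces $\tilde A=0$. ∎

## 3 Conservation laws of the (3+1)-dimensional GSWW equation

### 3.1 Cosymmetries of all orders

Let $\ell^*\psi=0$. By (6), Proposition 1 and Lemma 2, we have $\psi=c(z,t)\psi_0+f$ with $f$ of the form (7). Put $a=X\xi^2+Y\xi\eta+S\xi\tau+e\eta\tau$. The component of (6) of degree 4 is $Ta=c_z\xi^4-c_t\xi^3\eta$. It gives, among other equations,
$$e_x=0,\qquad X_y=c_z,\qquad 2X_x+Y_y=-c_t .$$

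Since $e_x=0$, the operator $D_x\hat f$ is differential with coefficients in $\mathcal F_0$. In the component of (6) of degree 2, the terms containing $D_x\psi_0$ cancel. By (8), the rest is
$$-3(a_\xi D_x+a_\eta D_y+a_\tau D_t)(\eta u_x+\xi u_y)+6u_{xy}a\simeq-6\xi\eta\,(Xu_{xx}+Yu_{xy}+Su_{xt}+eu_{yt}).$$
The coefficient of $u_{yy}$ gives $Y=e=0$. The coefficient of $u_{xt}$ then gives $S=0$.

Hence $\psi=c\psi_0+Xu_x+\beta u+\gamma$ with $X_y=c_z$ and $2X_x=-c_t$. Note that $\ell^*(c\psi_0)=c_tD_y\psi_0-c_zD_x\psi_0$. Using (11), we find that the coefficients of $u_{xt}$ and $u_{yt}$ in $\ell^*\psi$ are
$$2c_z+X_y=3c_z\qquad\text{and}\qquad -3c_t-3X_x=-\tfrac32c_t .$$
So $c$ is constant and $X=X(z,t)$. The coefficients of $u_{xxx}$ and $u_{xxy}$ give $\beta_y=\beta_x=0$, and there remains
$$0=-6\beta u_xu_{xy}+(X_t-6\gamma_x)u_{xy}-X_zu_{xx}+(\beta_t-3\gamma_{xx})u_y-(\beta_z+3\gamma_{xy})u_x+P\gamma .$$
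Thus $\beta=0$, $X=6h(t)$, $\gamma_x=h'(t)$ and $\gamma_{yt}=0$. The general cosymmetry is
$$\psi=c\,\psi_0+6h(t)u_x+h'(t)x+f(y,z)+g(z,t), \tag{13}$$
where $c$ is a constant and $f,g,h$ are arbitrary functions.

### 3.2 Conserved currents

Each term of (13) is a multiplier. The following identities hold for every function $u$, as differentiation shows:
$$f\Delta=D_t(fu_y)-D_x(fv),\qquad g\Delta=D_y(gu_t)-D_x(gv), \tag{14}$$
$$\begin{aligned}(6hu_x+h'x)\Delta={}&D_x\big[3h(2u_xu_{xxy}-3u_x^2u_y-u_yu_t)-3h'xu_xu_y\big]\\&+D_y\big[3h(u_xu_t-u_{xx}^2-u_x^3)+h'x(u_{xxx}+u_t)\big]\\&-D_z\big[3hu_x^2+h'xu_x\big]+D_t\big[3hu_xu_y\big],\end{aligned} \tag{15}$$
$$\begin{aligned}\psi_0\Delta={}&D_x\big[3u_xu_{xx}u_{xy}-\tfrac32u_yu_{xx}^2+3u_x^3u_y-u_{xx}u_{xz}\\&\qquad+6u_xu_yu_t+3u_{xx}u_{yt}+\tfrac32u_{xy}u_{xt}+u_zu_t\big]\\&+D_y\big[\tfrac12(u_{xxx}-3u_x^2)^2-\tfrac32u_xu_{xx}^2-3u_x^4-u_t^2-2u_tu_{xxx}-\tfrac32u_{xx}u_{xt}\big]\\&+D_z\big[\tfrac12u_{xx}^2+u_x^3+u_xu_t\big]-D_t\big[3u_x^2u_y+\tfrac32u_{xx}u_{xy}+u_xu_z\big].\end{aligned} \tag{16}$$

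In the coordinates $x+y$, $x-y$, $z$, $t$, equation (1) can be solved for the fourth derivative of $u$ with respect to $x+y$. It is thus of Kovalevskaya form. For such an equation, every conservation law is equivalent to one given by a multiplier, and two laws are equivalent exactly when their multipliers agree on solutions [15, §4.3 and Theorem 4.26]. Every multiplier restricts to a cosymmetry [15, §5.3]. Together with (13), this proves the second main result.

**Theorem 2.** *The cosymmetries of (1), of all orders, are exactly the functions (13). Every local conservation law of (1) is equivalent to a linear combination of (14), (15) and (16). Such a combination is trivial only when its multiplier (13) vanishes.*

## 4 Symmetry reduction and closed-form solutions of the (3+1)-dimensional GSWW equation

By Theorem 1, higher symmetries give no reductions beyond the classical ones. We therefore turn to a direct substitution. The letters $a,b,c,k,m$ have new meanings in this section.

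### 4.1 Reduction to the KdV equation

Call $U(\theta,s,\lambda)$ a *KdV family* if, for each $\lambda$, the function $W=U_\theta$ solves
$$W_s+W_{\theta\theta\theta}-6WW_\theta=0 .$$
Let $a\neq0$, $b$, $\kappa$, $s$ and $\lambda$ be functions of $(z,t)$, and consider
$$u=aU(\theta,s,\lambda)+R(x,y,z,t),\qquad \theta=a(x+\kappa y)+b. \tag{17}$$
We call (17) *admissible* if it solves (1) for every locally defined KdV family.

Put $\delta=\kappa\partial_t-\partial_z$ and $J=R_y+\kappa R_x$. Substitution into (1) gives
$$\Delta[u]=\Delta[R]+a^2\Big[(\delta s-\kappa a^3)W_s+(\delta\lambda)W_\lambda+(\delta\theta-3aJ)W_\theta+\Big(\kappa_t+\frac{2\,\delta a}{a}-3J_x\Big)W\Big].$$
By the Cauchy–Kovalevskaya theorem in the variable $\theta$, the values of $W,W_\theta,W_s,W_\lambda$ at a point are arbitrary. The condition $3aJ=\delta\theta$ implies $3aJ_x=\delta a$. Hence (17) is admissible exactly when
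$$\delta\lambda=0,\qquad \delta a=-\kappa_ta,\qquad \delta s=\kappa a^3, \tag{18}$$
$$3J=-\kappa_tx-\kappa_zy+\frac{\delta b}{a},\qquad \Delta[R]=0. \tag{19}$$

The equations (19) have a compatibility condition. Let $\ell_R$ be the linearization of (1) at $R$. From the definition of $J$,
$$\ell_RJ=(\partial_y+\kappa\partial_x)\Delta[R]+\kappa_tR_{xy}-\kappa_zR_{xx}.$$
From the first equation of (19), $\ell_RJ=\kappa_tR_{xy}+\kappa_zR_{xx}$. Hence $\kappa_zR_{xx}=0$.

Where $\kappa_z\ne0$, it follows that $R_{xx}=0$ and $R_{xy}=-\kappa_t/3$. Then $0=\partial_x\Delta[R]=-\kappa_{tt}/3$. Therefore $\kappa_z\kappa_{tt}=0$, and two cases arise. In both, $B(z,t)$ is an arbitrary function and $b$ is found by quadrature from
$$\delta b=3a^2(B_z+\kappa B_t). \tag{20}$$

**Case 1: $\kappa_z=0$.** Let $a(t)\neq0$ be arbitrary and take $\kappa=\pm1/a$. Substitution shows that (18) and (19) hold for both signs with
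$$s=\int a^3dt,\qquad \lambda_\pm=\int a\,dt\pm z,\qquad R=\frac{a'}{6a}x^2+a(B_tx+B_zy).$$
Let $b_\pm$ solve (20) for the two signs, and let $u^\pm$ be the corresponding first terms of (17).

The function $R$ is the same for both signs. Also $u^\pm_y=\pm u^\pm_x/a$, so $u^+_xu^-_y+u^-_xu^+_y=0$. Hence
$$\Delta[R+u^++u^-]=\Delta[R+u^+]+\Delta[R+u^-]-\Delta[R]=0 .$$
For any two KdV families $U^\pm$ we obtain the solution
$$u=aU^+(ax+y+b_+,s,\lambda_+)+aU^-(ax-y+b_-,s,\lambda_-)+\frac{a'}{6a}x^2+a(B_tx+B_zy). \tag{21}$$

**Case 2: $\kappa_{tt}=0$.** Let $a(z)\ne0$ and $c(z)$ be arbitrary, and put
$$\kappa=\frac{a't+c'}{a},\qquad \lambda=at+c,\qquad s=-\frac12a^3t-\frac32\int a^2c'\,dz .$$
Every function $\kappa$ that is affine in $t$ arises in this way. The equations (18) hold, and (19) holds for the polynomial part of
$$u=aU\big(a(x+\kappa y)+b,s,\lambda\big)-\frac{\kappa_t}3xy+\frac{\kappa\kappa_t-\kappa_z}6y^2+a(B_tx+B_zy). \tag{22}$$

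We have proved the following.

**Theorem 3.** *An admissible substitution (17) can exist only if $\kappa_z\kappa_{tt}=0$. One exists for every nonvanishing $\kappa(t)$ and for every $\kappa$ affine in $t$. The functions (21) and (22) solve (1) for all KdV families $U^\pm$ and $U$.*

### 4.2 Vector field $v_5$

Kumar and Kumar [5] reduced (1) by the field $v_5=\frac t2\partial_x+z\partial_y+\frac x6\partial_u$ and gave one family of particular solutions. Taking $a=z^{-1/2}$ and $b=c=B=0$ in (22) gives
$$u=\frac1{\sqrt z}\,U\Big(\frac{x-ty/(2z)}{\sqrt z},\,-\frac{t}{2z^{3/2}},\,\frac t{\sqrt z}\Big)+\frac{xy}{6z}-\frac{ty^2}{24z^2}. \tag{23}$$
For $z>0$ and $t\ne0$, every $v_5$-invariant function has this form for some $U$. By the computation in Section 4.1, it solves (1) exactly when $U$ is a KdV family. So (23) is the general $v_5$-invariant solution there.

The solution $u_{18}$ of [5] is printed without a necessary term $x^2/(6t)$. With that term restored, it is the case $U_\theta=0$ of (23).

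### 4.3 Multi-soliton and doubly periodic solutions

For $a=1$ and $B=b_\pm=0$, formula (21) becomes
$$u=U^+(x+y,\,t,\,t+z)+U^-(x-y,\,t,\,t-z). \tag{24}$$
The parameters of a KdV solution may depend arbitrarily on $\lambda$, so the classical formulas for KdV waves [16] give KdV families.

The $N$-soliton family is
$$U=-2\partial_\theta\log\det\Big(\delta_{ij}+\frac{e^{\phi_i+\phi_j}}{k_i+k_j}\Big)_{i,j=1}^N,\qquad \phi_i=k_i\theta-4k_i^3s+d_i,$$
with arbitrary smooth functions $k_i(\lambda)>0$ and $d_i(\lambda)$. The matrix is positive definite. Hence (24) gives $(M+N)$-soliton solutions that are smooth on $\mathbb R^4$ and contain $2(M+N)$ arbitrary functions.

For periodic waves, let $m(\lambda)\in(0,1)$ be any smooth function. Let $\mathbf K(m)$ and $\mathbf E(m)$ be the complete elliptic integrals. Let $\operatorname{zn}$ be the Jacobi zeta function, so that $\operatorname{zn}'=\operatorname{dn}^2-\mathbf E/\mathbf K$. Put
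$$U=-2k\operatorname{zn}\big(k(\theta-cs)\,|\,m\big),\qquad k=\frac{\mathbf K}\pi,\qquad c=4k^2\Big(2-m-\frac{3\mathbf E}{\mathbf K}\Big).$$
This is a KdV family, because $(\operatorname{dn}^2)'''=(4(2-m)-12\operatorname{dn}^2)(\operatorname{dn}^2)'$. With two such families, (24) is smooth on $\mathbb R^4$ and $2\pi$-periodic in both $x$ and $y$. Its two moduli are arbitrary functions of $t+z$ and $t-z$.

### 4.4 Solitary waves without symmetry

**Theorem 4.** *Let $k_+(t+z)$ and $k_-(t-z)$ be smooth, positive, periodic and nonconstant. Then*
$$u=-2\sum_\pm k_\pm\tanh\big(k_\pm(x\pm y-4k_\pm^2t)\big) \tag{25}$$
*is a smooth bounded solution of (1). No nonzero generalized symmetry of (1) vanishes on it. It does not satisfy $D_x\psi_0+\mu u_{yy}=0$ for any constant $\mu$.*

*Proof.* The function (25) has the form (24), with $W^\pm=-2k_\pm^2\operatorname{sech}^2\big(k_\pm(\theta-4k_\pm^2s)\big)$. Suppose that a symmetry $Q$ from Theorem 1 vanishes on it. Then $w=u_x=W^++W^-$ satisfies
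$$Xw_x+Yw_y+Zw_z+Sw_t+2\alpha_1w+\gamma_x=0 .$$
Fix $z$ and $t$. Letting $x\to\infty$ with $y$ fixed gives $\gamma_x=0$.

Next let $y\to\infty$ along a line $x\pm y=\theta$. The other wave decays exponentially with all its derivatives. Hence
$$(X\pm Y)W^\pm_\theta+SW^\pm_s+(S\pm Z)W^\pm_\lambda+2\alpha_1W^\pm \tag{26}$$
tends to zero. It is affine in $y$ along the line, so it vanishes identically.

On the crest $\theta=4k_\pm^2t$ we have $W^\pm_\theta=W^\pm_s=0$, $W^\pm=-2k_\pm^2$ and $W^\pm_\lambda=-4k_\pm k_\pm'$. Therefore
$$(S\pm Z)k_\pm'+\alpha_1k_\pm=0\quad\text{for all }z,t.$$
At a critical point of $k_\pm$ this gives $\alpha_1=0$. Along a line $t\pm z=\text{const}$ on which $k_\pm'\neq0$, it then gives $\alpha_3=0$ and $\alpha_2\pm\alpha_4=0$. Both signs occur, so $S=Z=0$. Now (26) gives $X\pm Y=0$, so $X=Y=0$. Finally $Q=\gamma$, and $\gamma$ must vanish.

For the last claim, let $y\to\infty$ along a crest. There $W^\pm_\theta$, $W^\pm_s$ and $W^\pm_{\theta\theta\theta}$ vanish. Thus $D_x\psi_0+\mu u_{yy}$ tends to $-2W^\pm_\lambda=8k_\pm k_\pm'$, which is not identically zero. ∎

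## 5 Results and discussion

The symmetry analyses of (1) in [2, 5, 6] treat point transformations. Theorem 1 shows that this algebra is the whole algebra of local generalized symmetries. It allows smooth, non-polynomial dependence on derivatives of any order, and explicit dependence on $x,y,z,t$. Together with Corollary 1, it proves that (1) is not integrable in the sense of local higher symmetries, although it belongs to the KP hierarchy.

Theorem 2 completes the list of local conservation laws. Individual laws have been computed before [10], and we claim no priority for any single one of (14)–(16). The new statement is that there are no others.

The multiplier $\psi_0$ also explains why the constraint (2) is consistent with (1). Expanding $D_x\ell^*\psi_0=0$ and $D_y^2\Delta=0$ shows that $D_x\psi_0$ and $u_{yy}$ solve the same linear equation,
$$\ell\phi=6D_x(u_{xy}\phi).$$
The left side of (2) therefore solves this homogeneous equation too.

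The $z$-independent case of the superposition (21) is due to Clarkson and Mansfield [14]. Theorem 3 adds the arbitrary dependence on $\lambda_\pm$, the function $B(z,t)$, the family (22), and the necessary condition $\kappa_z\kappa_{tt}=0$. Theorem 4 shows that these formulas reach solutions that no Lie or Lie–Bäcklund reduction of (1) can give, and that do not come from the KP hierarchy.

The results have two limits. Theorems 1 and 2 concern local objects, so nonlocal symmetries and nonlocal conservation laws are not classified. The necessary condition in Theorem 3 concerns substitutions of the form (17) only.

## 6 Conclusion

We have determined the generalized symmetries, cosymmetries and local conservation laws of the (3+1)-dimensional GSWW equation in all orders. All its generalized symmetries are point symmetries, and its conservation laws are exactly (14)–(16). The equation nevertheless contains superpositions of two arbitrary families of KdV solutions, including modulated multi-soliton and doubly periodic waves. The order bound uses only a few leading symbols of the linearized equation, so the same method may apply to other members of the KP hierarchy taken singly.
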